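\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}
\renewcommand{\phi}{\varphi}

\title[Fronts in Finite Populations with Heavy-Tailed Dispersal]
{Front Propagation in Large Finite Populations\\ with Heavy-Tailed Dispersal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a particle system with $N$ individuals per site whose large population limit is a nonlocal KPP equation with a kernel of order $|x|^{-d-\alpha}$. We locate its front on the time scale $\log N$. The exponential rate of advance starts at the value given by the equation and then drops by the factor $d/(d+\alpha)$ at each of an explicit sequence of times. For $\alpha>d+1$ we determine the asymptotic speed up to a constant factor: it is $N^{1/(\alpha-d)}$ divided by an explicit power of $\log N$.
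\end{abstract}

\maketitle

\section{Introduction}

We study the effect of a finite population size on the accelerating fronts of
\begin{equation}\label{kpp}
u_t=D*u-(1-\lambda)u+(1-u)\,S*u \quad\text{in } \ZZ^d\times[0,\infty).
\end{equation}
Here $S$ and $D$ are nonnegative even kernels of mass $\lambda>0$ and $1-\lambda$, and $J:=S+D$ decays like $|x|^{-d-\alpha}$ for some $\alpha>0$; see \eqref{A1} and \eqref{A2}. The choice $S=\lambda\mathbf 1_{\{0\}}$ gives the nonlocal Fisher--KPP equation, and $D=0$ gives the equation of the simple epidemic.

The microscopic model behind \eqref{kpp} is the stepping stone model with selection. Each site carries $N$ individuals, of which $\eta_t(x)$ are mutants. With $u^N(t,x):=\eta_t(x)/N$, the transitions are
\begin{equation}\label{rates}
\begin{aligned}
\eta(x)&\to\eta(x)+1 &&\text{at rate } (1-u^N(x))\,(J*\eta)(x),\\
\eta(x)&\to\eta(x)-1 &&\text{at rate } \eta(x)\,(D*(1-u^N))(x).
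\end{aligned}
\end{equation}
Initially the origin is filled with mutants and there are no others.

On bounded time intervals $u^N$ converges, as $N\to\infty$, to a solution of \eqref{kpp}. For equations of this type the front lies at $|x|\approx e^{\lambda t/(d+\alpha)}$. The particle system, on the other hand, spreads only linearly when $\alpha$ is large, whatever the value of $N$. This discrepancy raises two questions. For how long does the equation describe the front, and what replaces it afterwards? When the speed is finite, how does it diverge with $N$? The second question is the heavy-tailed form of the Brunet--Derrida problem.

The answer to the first is given by the continuous function $\xi$ defined by
\begin{equation}\label{xi}
\xi(0)=0,\qquad \xi'(\tau)=\frac1{d+\alpha}\Big(\frac d{d+\alpha}\Big)^k\quad\text{for } 2^k-1<\tau<2^{k+1}-1,\quad k=0,1,2,\dots
\end{equation}

\begin{theorem}\label{thm1}
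Assume \eqref{A1}, \eqref{A2} and \eqref{A3}. Let $\tau>0$ and $t^*=\tau\lambda^{-1}\log N$. Then, as $N\to\infty$,
\begin{equation}\label{dichotomy}
\begin{cases}
\ \sup_{|x|\ge N^\zeta}\EE\,u^N(t^*,x)\to0 &\text{if } \zeta>\xi(\tau),\\[1.5mm]
\ \inf_{|x|\le N^\zeta}\EE\,u^N(t^*,x)\to1 &\text{if } 0\le\zeta<\xi(\tau).
\end{cases}
\end{equation}
\end{theorem}

The deterministic front corresponds to $\tau/(d+\alpha)$. It is therefore correct on this scale up to the time $\lambda^{-1}\log N$, and wrong at all later times.

For the second question, let $\rho(t):=\max\{|x|:\eta_t(x)>0\}$, with $\rho(t)=0$ after extinction. For $\alpha>d+1$ set
\begin{equation}\label{vN}
p:=\frac1{\alpha-d},\qquad \sigma:=\log_2\frac{d+\alpha}{2d},\qquad
v_N:=\frac{N^{p}}{(\log N)^{(1-p)(1+1/\sigma)}}.
\end{equation}

\begin{theorem}\label{thm2}
Assume \eqref{A1}, \eqref{A2}, \eqref{A3} and $\alpha>d+1$. There exist $C$ and $N_0$, depending only on $d$, $\alpha$ and the kernels, such that for $N\ge N_0$ the mutants survive forever with positive probability and, almost surely on this event,
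\[
C^{-1}v_N\le\liminf_{t\to\infty}\frac{\rho(t)}t\le\limsup_{t\to\infty}\frac{\rho(t)}t\le Cv_N .
\]
\end{theorem}

For example, in one dimension with $J(x)$ of order $|x|^{-4}$, the speed is of order $\sqrt N/\log N$. The form of $v_N$ can be guessed from Theorem \ref{thm1}. When $\alpha>d$, the difference $p-\xi(\tau)$ is of order $\tau^{-\sigma}$, so the acceleration ends at a time $T\approx(\log N)^{1+1/\sigma}$. The colony then has radius about $(NT)^p$, and $v_N\approx(NT)^p/T$.

We do not identify the constant in Theorem \ref{thm2}, and for $\alpha\le d+1$ we make no claim about times much larger than $\log N$.

Accelerating fronts for deterministic nonlocal KPP equations were established by Cabr\'e and Roquejoffre \cite{CR} and Garnier \cite{Ga}. Souganidis and Tarfulea \cite{ST} treated periodic media, and Hu \cite{Hu} the fractional equation on the lattice.

For light tails, Brunet and Derrida \cite{BD} predicted the effect of a finite population by cutting off the reaction at the density $1/N$. Their prediction was proved by Mueller, Mytnik and Quastel \cite{MMQ} for the noisy KPP equation, and by B\'erard and Gou\'er\'e \cite{BG} for branching random walks with selection.

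For heavy tails and local competition, the rigorous results known to us keep the population density fixed. Mollison \cite{Mo} found that the one-dimensional simple epidemic has finite speed when the kernel has finite variance, which for our kernels means $\alpha>2$. Chatterjee and Dey \cite{CD} obtained the growth regimes for $N=1$ and $D=0$ in every dimension. There the growth is linear for $\alpha>d+1$ and superlinear for $\alpha<d+1$, which explains the hypothesis of Theorem \ref{thm2}. Bezborodov, Di Persio, Krueger and Tkachov \cite{BDKT} exhibited a particle system that spreads linearly while its limit equation spreads exponentially. B\'erard and Maillard \cite{BM} solved a different problem, in which the \emph{total} population is kept equal to $N$. Their speed is $N^{1/\alpha}$ up to logarithms.

The dependence on the local population size has been discussed heuristically. In one dimension a cut-off argument, of the kind used by Brockmann and Hufnagel \cite{BH} for L\'evy flights, also suggests the exponent $1/\alpha$. Theorem \ref{thm2} shows that the true exponent is $1/(\alpha-1)$. The cut-off discards the isolated mutants far ahead of the front, and these are the ones that drive it. Hallatschek and Fisher \cite{HF} argued that the deterministic description breaks down at any finite density, and derived a self-consistency relation between the colonies at times $t$ and $t/2$. The recursion that we prove for $\xi$ is of this type, and its piecewise linear solution should be regarded as anticipated by their analysis. A related structure appears in the work of Biskup and Krieger \cite{BK} on long-range percolation at high edge density. To our knowledge neither theorem has been proved before, and we have not seen \eqref{vN} predicted.

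The method comes from \cite{ST}. That paper uses the variables $(\hat x|x|^{1/\epsilon},t/\epsilon)$, introduced by M\'el\'eard and Mirrahimi \cite{MM}, and improves a rough bound $\min(1,e^{Bt}|x|^{-d-\alpha})$ by iteration. Long jumps see only the mass of this bound, which is $e^{Btd/(d+\alpha)}$, so each step can multiply $B$ by almost $d/(d+\alpha)$. In \cite{ST} the iteration stops at the principal eigenvalue, because arbitrarily small densities grow at that rate. We take $\epsilon=1/\log N$. In a finite population the descendants of one individual saturate their neighborhood in time $\lambda^{-1}\log N$, so the iteration never stops, and each of its steps is visible in \eqref{xi}.

We carry out the iteration on paths rather than with viscosity solutions. Cutting a path at a long jump follows Trapman \cite{Tr} and \cite{CD}, and the hierarchical lower bound follows Biskup \cite{Bi} and \cite{HF}. The usual longest jump argument loses powers of $\log N$, which Theorem \ref{thm2} cannot afford. We avoid this loss by decomposing paths at their last exits from moving cones; see Lemma \ref{cone}.

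\subsection*{Organization of the paper}
Section 2 contains the assumptions, the construction of the process and two preliminary estimates. In Section 3 we set up the iteration, state Propositions \ref{upper} and \ref{lower}, and deduce Theorem \ref{thm1}. The two propositions are proved in Sections 4 and 5, and Theorem \ref{thm2} in Section 6. The Appendix proves a local lemma stated in Section 2.

\subsection*{Notation}
The norm $|x|$ is the maximum norm, $B_r:=\{x\in\ZZ^d:|x|\le r\}$, and $\theta:=d/(d+\alpha)$. A cube of side $r$ is a translate of $\{0,\dots,r-1\}^d$. The letters $c$ and $C$ denote positive constants that do not depend on $N$ and may change from line to line.

\subsection*{Terminology}
The \emph{tip} of an arrow from $a$ to $b$ is $b$. Its \emph{length} is the distance between the sites of $a$ and $b$.

\section{Assumptions and Preliminary Results}

We assume that
\begin{equation}\label{A1}
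S,D:\ZZ^d\to[0,\infty)\ \text{ are even},\qquad J:=S+D,\qquad \sum_xJ(x)=1,\qquad \lambda:=\sum_xS(x)>0 .
\end{equation}
The normalization of $J$ only fixes the unit of time. We also assume that, for some $\alpha>0$ and $C_J\ge1$,
\begin{equation}\label{A2}
C_J^{-1}\le(1+|x|)^{d+\alpha}J(x)\le C_J\quad\text{for all } x\in\ZZ^d .
\end{equation}
In particular $\sum_{|x|\ge y}J(x)\le C(1+y)^{-\alpha}$ for $y\ge0$. Unless stated otherwise,
\begin{equation}\label{A3}
\eta_0=N\mathbf 1_{\{0\}} .
\end{equation}

We use the standard graphical construction. An individual is an element $a$ of $\ZZ^d\times\{1,\dots,N\}$, and $\bar a$ is its site. For each ordered pair $a\ne b$, independent Poisson processes produce \emph{selective} arrows from $a$ to $b$ at rate $S(\bar b-\bar a)/N$ and \emph{neutral} arrows at rate $D(\bar b-\bar a)/N$. At a selective arrow, $b$ becomes a mutant if $a$ is one. At a neutral arrow, $b$ takes the type of $a$. This gives the rates \eqref{rates}.

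A \emph{path} is a right-continuous function of time, with values in the set of individuals, that makes finitely many jumps, each along an arrow. It is \emph{open} if it never sits at the tip of a neutral arrow at the time of that arrow, unless it has just jumped along it. An individual is a mutant at time $t$ exactly when an open path joins an initial mutant to it. Each individual sends and receives arrows at rate at most $1$. By comparison with a Yule process,
\begin{equation}\label{yule}
\EE\,\#\{b:\text{some path, open or not, goes from $a$ at time $0$ to $b$ at time $t$}\}\le e^t .
\end{equation}

For a finite set $U\subset\ZZ^d$, the \emph{process restricted to $U$} uses only the open paths that stay in $U$. It is the Markov chain \eqref{rates} with the sites outside $U$ kept free of mutants. It depends only on the arrows with tips in $U$, it increases with $U$, and it is dominated by the full process.

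We will need the expected number of sequences of arrows that are joined by paths. These paths occupy disjoint time intervals. By the multivariate Mecke formula \cite[Theorem 4.4]{LP}, the expectation is therefore obtained by summing and integrating the product of the rates of the arrows and the probabilities of the connections.

For $i\in\{0,1\}$, let $m_i(t)$ be the expected number of mutants at time $t$ when the process starts from $N^i$ mutants at the origin. Let $q_t(a,b)$ be the probability that an open path goes from $a$ to $b$ in time $t$. The rough bound from which the iteration starts is the following.

\begin{proposition}\label{rough}
We have $m_i(t)\le N^ie^{\lambda t}$ and $\sum_aq_t(a,b)=m_0(t)$ for all $t$ and $b$.
\end{proposition}

\begin{proof}
Since $D$ is even, the neutral births and deaths cancel in the derivative of the total mass. Hence
\[
m_i'=\EE\sum_x(1-u^N)\,S*\eta\le\lambda m_i .
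\]
The law of the arrows is invariant under translations in the group $\ZZ^d\times\ZZ/N\ZZ$. Thus $q_t(a,b)$ depends only on $b-a$, and $\sum_aq_t(a,b)=\sum_bq_t(a,b)=m_0(t)$.
\end{proof}

The lower bounds rest on the next lemma, in which $\phi$ is the principal eigenfunction of $J$ in a large box. It is proved in the Appendix.

\begin{lemma}\label{local}
Let $\lambda_0\in(0,\lambda)$. There exist an integer $\ell$, a function $\phi:\ZZ^d\to[0,1]$ that is positive exactly on $B_\ell$, and constants $\delta\in(0,\phi(0)]$ and $c>0$ such that the following holds for all large $N$. Write
\[
Z_x(t):=\sum_y\phi(y-x)\eta_t(y),\qquad Q^+:=Q+B_\ell,\qquad L:=\lambda_0^{-1}\log N .
\]
Let $Q$ and $U\supset Q^+$ be finite, and run the process restricted to $U$ from any configuration.
\begin{itemize}
\item[(i)] If $x\in Q$, $z\in\{\delta N,2\delta N\}$ and $Z_x(0)\ge z$, then
\[
\PP\Big(\inf_{t\le N}Z_x(t)<z/2\Big)\le e^{-cN}.
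\]
\item[(ii)] Let $H$ be the first time at which $Z_x\ge2\delta N$ for some $x\in Q$. For $h,n>0$, let $G$ be the event $\int_0^h\sum_{x\in Q}(J*\eta_s)(x)\,ds\ge n$. Then, for all $t\ge0$,
\[
\PP(G,\ H>h+t)\le\exp\big(|Q|Ne^{-\lambda_0t}-cn\big)\qquad\text{and}\qquad \PP(G,\ H>h+L)\le e^{-cn}.
\]
\end{itemize}
\end{lemma}

Once $\lambda_0$ is fixed, we call a site $x$ \emph{established} if $Z_x\ge\delta N$. Under \eqref{A3} the origin is established at time $0$.

\section{Improvement Iteration and Proof of Theorem \ref{thm1}}

It follows from \eqref{xi} that $\xi$ is strictly increasing and that
\begin{equation}\label{xirec}
(d+\alpha)\,\xi(\tau)=
\begin{cases}
\tau&\text{if } 0\le\tau\le1,\\
1+2d\,\xi\big(\frac{\tau-1}2\big)&\text{if } \tau\ge1 .
\end{cases}
\end{equation}
The second line describes how the population spreads. It fills a ball in time $(\tau-1)/2$ and sends out single mutants. These need time $1$ to become established and time $(\tau-1)/2$ to fill balls of their own.

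The iteration acts on the logarithm of the total mass. Let $\mu_0(\tau):=\tau$, which is the exponent in Proposition \ref{rough}, and define
\begin{equation}\label{mu}
\mu_{k+1}(\tau):=
\begin{cases}
\tau&\text{if } 0\le\tau\le1,\\
1+\theta\big(2\mu_k(\tau/2)-1\big)&\text{if } \tau\ge1 .
\end{cases}
\end{equation}
By induction, $\mu_k$ is continuous and concave. Its slope is $1$ on $(0,1)$, $\theta^j$ on $(2^{j-1},2^j)$ for $1\le j\le k$, and $\theta^k$ on $(2^k,\infty)$. Each step thus multiplies the final slope by $\theta$, as in \cite{ST}. Comparing slopes gives $\mu_k(\tau)=1+d\,\xi(\tau-1)$ for $1\le\tau\le2^k$. Together with \eqref{xirec}, this yields
\begin{equation}\label{muxi}
2\mu_k\Big(\frac{\tau+1}2\Big)-1=(d+\alpha)\,\xi(\tau)\quad\text{whenever } \tau+1\le2^{k+1}.
\end{equation}

\begin{proposition}\label{upper}
For every $k\ge0$ and $\bar\tau>0$ there is $C$ with the following property. Let $N\ge3$, $i\in\{0,1\}$, $0\le\tau\le\bar\tau$ and $t=\tau\lambda^{-1}\log N$, and start from $N^i$ mutants at the origin. Then
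\begin{equation}\label{massk}
m_i(t)\le(\log N)^CN^{\mu_k(\tau+i)}
\end{equation}
and, for all $x\neq0$,
\begin{equation}\label{tailk}
\EE\,u^N(t,x)\le(\log N)^CN^{2\mu_k((\tau+i)/2)-1}|x|^{-d-\alpha}.
\end{equation}
\end{proposition}

For the lower bound, fix $\lambda_0\in(0,\lambda)$ and a cube $Q$ of side $r$. Start the process restricted to $Q^+$ from a configuration in which some site of $Q$ is established. Let $F(r,t)$ be the maximum, over such configurations, of the probability that some site of $Q$ is not established at time $t$. Note that $F(1,0)=0$.

\begin{proposition}\label{lower}
Let $\tau>0$ and $\xi\big(\frac12(\tau-1)_+\big)<\zeta<\xi(\tau)$. There is $c>0$ such that, for all large $N$,
\[
F\big(\lceil N^\zeta\rceil,\tau L\big)\le\exp(-N^c).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm1}]
The first claim follows from \eqref{muxi} and from \eqref{tailk} with $i=1$ and $k$ large.

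For the second, let $|x_N|\le N^\zeta$ with $\zeta<\xi(\tau)$. It suffices to show that $u^N(t^*,x_N)\to1$ in probability. By the continuity of $\xi$, we can choose $\lambda_0<\lambda$, $\tau'>0$ and $\zeta'>\zeta$ such that $\tau'/\lambda_0<\tau/\lambda$ and Proposition \ref{lower} applies to $(\tau',\zeta')$. Let $Q$ be a cube of side $\lceil N^{\zeta'}\rceil$ that contains $B_{N^{\zeta'}/3}$. By Proposition \ref{lower} and Lemma \ref{local}(i), with probability tending to one,
\[
Z_x(t)\ge\delta N/2\quad\text{for all } x\in Q \text{ and } \tau'L\le t\le t^* .
\]
This implies $J*u^N\ge c_1$ at the same points, for a constant $c_1>0$. Note also that $t^*-\tau'L\to\infty$.

Set $w^N(s,y):=u^N(t^*+s,x_N+y)$. For each $y$, this process is the sum of the time integral of the right side of \eqref{kpp}, which is bounded by $1$, and a martingale with quadratic variation $O(1/N)$ per unit time. Hence the laws of $w^N$ are tight for locally uniform convergence on $(-\infty,0]\times\ZZ^d$. Since $J$ is summable, every limit is almost surely a solution $w$ of \eqref{kpp} for $s\le0$, with $0\le w\le1$ and $J*w\ge c_1$.

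The right side of \eqref{kpp} equals $(1-w)J*w-w\,D*(1-w)$, so $w_s\ge c_1(1-w)-w$. Since $w$ is defined for all negative times, $w\ge c_1/(1+c_1)$ everywhere. Equation \eqref{kpp} is cooperative and Lipschitz in $\ell^\infty$, so it satisfies the comparison principle. Its spatially constant solutions solve $\omega'=\lambda\omega(1-\omega)$. Comparing $w$ with these from arbitrarily early times gives $w\equiv1$.
\end{proof}

\section{Proof of Proposition \ref{upper}}

We first show that the far field is controlled by the mass. Namely, for $t\le\bar\tau\lambda^{-1}\log N$ and $x\ne0$,
\begin{equation}\label{key}
\EE\,u^N(t,x)\le\frac{C(\log N)^{d+\alpha}}{N|x|^{d+\alpha}}\Big(1+\int_0^tm_i(s)\,m_0(t-s)\,ds\Big).
\end{equation}
By exchangeability, the left side is the probability that an open path joins an initial mutant to a given individual $b$ at the site $x$. Let $n_0:=\max(1,e^3\bar\tau/\lambda)\log N$.

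The expected number of paths with exactly $n$ jumps from the initial mutants to $b$ is at most $N^{i-1}J^{*n}(x)\,t^n/n!$. One of the $n$ steps has length at least $|x|/n$, so $J^{*n}(x)\le Cn^{1+d+\alpha}|x|^{-d-\alpha}$. For $n>n_0$ we have $t^n/n!\le(et/n)^n\le e^{-2n}$. The paths with more than $n_0$ jumps therefore contribute at most $CN^{-1}|x|^{-d-\alpha}$.

An open path with at most $n_0$ jumps uses an arrow of length at least $|x|/n_0$. Suppose this arrow goes from $a$ to $a'$ at time $s$. Then $a$ is a mutant just before time $s$, and an open path joins $a'$ at time $s$ to $b$ at time $t$. The expected number of such arrows is at most
\[
\int_0^t\sum_{a,a'}\PP(a\text{ is a mutant at time }s)\,\frac CN\Big(\frac{n_0}{|x|}\Big)^{d+\alpha}q_{t-s}(a',b)\,ds .
\]
By Proposition \ref{rough}, the sums over $a$ and $a'$ give $m_i(s)m_0(t-s)$. This proves \eqref{key}.

\begin{proof}[Proof of Proposition \ref{upper}]
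For $k=0$, \eqref{massk} is Proposition \ref{rough}. Assume that \eqref{massk} holds for some $k$ and both values of $i$. By concavity,
\[
\mu_k(\tau'+i)+\mu_k(\tau-\tau')\le2\mu_k\big((\tau+i)/2\big)\quad\text{for } 0\le\tau'\le\tau .
\]
Hence \eqref{key} gives \eqref{tailk} for the same $k$.

It remains to prove \eqref{massk} for $k+1$. If $\tau+i\le1$, it is again Proposition \ref{rough}. Otherwise the number $Y:=(\log N)^CN^{2\mu_k((\tau+i)/2)-1}$ is at least $1$. Since $u^N\le1$,
\[
m_i(t)\le N+N\sum_{x\neq0}\min\big(1,Y|x|^{-d-\alpha}\big)\le CNY^\theta .
\]
By \eqref{mu}, this is \eqref{massk} for $k+1$.
\end{proof}

\section{Proof of Proposition \ref{lower}}

The first estimate below covers the deterministic phase. The second performs one step of \eqref{xirec}, and will be used again in Section 6.

\begin{lemma}\label{double}
There are $c,C>0$ such that the following holds for all large $N$.
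\begin{itemize}
\item[(i)] For $r\ge1$ and $0\le t\le N-1$,
\[
F(r,1+t)\le r^d\Big(\exp\big(Ne^{-\lambda_0t}-cNr^{-d-\alpha}\big)+2e^{-cN}\Big).
\]
\item[(ii)] For $r'\ge r\ge1$, $t\ge0$ and $0<h\le N/2$,
\[
F(r',2t+h+L)\le C\Big(\frac{r'}r\Big)^d\Big(F(r,t)+\exp\Big(-\frac{cNh\,r^{2d}}{(r')^{d+\alpha}}\Big)+r^de^{-cN}\Big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{local}(i), except with probability $e^{-cN}$, the initially established site keeps at least $\delta N/2$ mutants within distance $\ell$ during $[0,1]$. Then $J*\eta\ge cNr^{-d-\alpha}$ on the whole cube during that interval. For each site $x$ of the cube, apply the first bound of Lemma \ref{local}(ii) to the set $\{x\}$ with $h=1$. Once $Z_x$ has reached $2\delta N$, the strong Markov property and Lemma \ref{local}(i) show that $x$ is still established at time $1+t$, except with probability $e^{-cN}$. A union bound completes the proof.

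(ii) Cover the cube $Q'$ of side $r'$ by at most $(2r'/r)^d$ cubes $Q_j\subset Q'$ of side $r$, which may overlap. Let $Q_0$ be one that contains an established site. We follow the process restricted to $(Q')^+$ through four stages.

First, all sites of $Q_0$ are established at time $t$, except with probability $F(r,t)$.

Second, except with probability $r^de^{-cN}$, they all satisfy $Z_x\ge\delta N/2$ during $[t,t+h]$. Since
\[
\sum_{x\in Q_0}Z_x\le|B_\ell|\sum_{y\in Q_0^+}\eta(y),
\]
there are then at least $cNr^d$ mutants in $Q_0^+$. By \eqref{A2}, for every $j$,
\[
\int_t^{t+h}\sum_{x\in Q_j}(J*\eta_s)(x)\,ds\ge n:=cNh\,r^{2d}(r')^{-d-\alpha}.
\]

Third, by the second bound of Lemma \ref{local}(ii), some site of $Q_j$ has $Z_x\ge2\delta N$ at some time in $[t,t+h+L]$, except with probability $e^{-cn}$. By Lemma \ref{local}(i), that site is established at time $t+h+L$, except with probability $e^{-cN}$.

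Fourth, restart the process at time $t+h+L$ and restrict it to $Q_j^+$. All sites of $Q_j$ are established after a further time $t$, except with probability $F(r,t)$.

Adding the exceptional probabilities over $j$ gives (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
If $\tau\le1$, use Lemma \ref{double}(i) with $r=\lceil N^\zeta\rceil$ and $t=\tau L-1$. Then $Ne^{-\lambda_0t}\le CN^{1-\tau}$, while $Nr^{-d-\alpha}\ge cN^{1-(d+\alpha)\zeta}$. Since $(d+\alpha)\zeta<\tau\le1$, the claim follows.

Suppose that the claim holds for all $\tau\le2^k-1$, where $k\ge1$, and let $1<\tau\le2^{k+1}-1$. By \eqref{xirec}, we can choose $0<\tau'<(\tau-1)/2$ and $\zeta'<\xi(\tau')$ so close to these upper limits that the claim applies to $(\tau',\zeta')$ and
\[
1+2d\zeta'-(d+\alpha)\zeta>0 .
\]
Note that $\zeta'<\xi((\tau-1)/2)<\zeta$. Apply Lemma \ref{double}(ii) with
\[
r=\lceil N^{\zeta'}\rceil,\qquad r'=\lceil N^\zeta\rceil,\qquad t=\tau'L,\qquad h=(\tau-1-2\tau')L .
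\]
The three error terms are at most $\exp(-N^c)$ for some $c>0$, and the prefactor is polynomial in $N$. This completes the induction.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

Throughout this section $\alpha>d+1$, so that $p<1$. The definition of $\sigma$ is used in the form
\begin{equation}\label{sigma}
d+\alpha=2d\cdot2^\sigma .
\end{equation}

\subsection{The lower bound}

We apply Lemma \ref{double}(ii) about $\log\log N$ times, and then compare with oriented percolation.

Take $\lambda_0=\lambda/2$. Let $K$ be the least integer with $2^{\sigma K}\ge\log N$, and let $T_1:=2^KL$. Then $T_1$ is of order $(\log N)^{1+1/\sigma}$. Define $A_1$ by $e^{(\alpha-d)A_1}=2^{2+\sigma}$, and let $A_2\ge1$ be a constant to be chosen. For $0\le j\le K$ set
\[
w_j:=2^{\sigma j}+A_1j+A_2,\qquad y_j:=(NT_1)^pe^{-w_j},\qquad r_j:=\lceil y_j\rceil,\qquad h_j:=4^{-j}T_1 .
\]
The index $j$ counts scales downwards from the largest one. Since $w_K\ge\log N$ and $p<1$, for large $N$ we have $r_K=1$, and also $y_0\ge1$. Let $t_K:=0$ and $t_{j-1}:=2t_j+h_j+L$. Then
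\begin{equation}\label{t0}
t_0=\sum_{j=1}^K2^{j-1}(h_j+L)\le2T_1,\qquad r_0\ge e^{-1-A_2}(NT_1)^p .
\end{equation}

We claim that, for large $N$ and $1\le j\le K$,
\begin{equation}\label{nj}
n_j:=Nh_j\,r_j^{2d}\,r_{j-1}^{-d-\alpha}\ge c\,e^{(\alpha-d)A_2}\,2^{\sigma j},
\end{equation}
where $c$ does not depend on $A_2$. If $y_{j-1}<1$, then $r_j=r_{j-1}=1$ and $n_j\ge N^{1/2}$, which suffices because $2^{\sigma j}\le2^\sigma\log N$. Otherwise $r_{j-1}\le2y_{j-1}$ and $r_j\ge y_j$, so
\[
n_j\ge2^{-d-\alpha}4^{-j}\exp\big((d+\alpha)w_{j-1}-2d\,w_j\big).
\]
By \eqref{sigma}, the exponent equals $(\alpha-d)(A_1j+A_2)-(d+\alpha)A_1$. The choice of $A_1$ then gives \eqref{nj}.

Iterating Lemma \ref{double}(ii) from $F(r_K,t_K)=F(1,0)=0$, we obtain
\[
F(r_0,t_0)\le\sum_{j=1}^KC^j\Big(\frac{r_0}{r_j}\Big)^d\big(e^{-cn_j}+r_j^de^{-cN}\big).
\]
The terms containing $e^{-cN}$ have a sum that tends to zero. Moreover $r_0/r_j\le2\exp(2^{\sigma j}+A_1j)$, independently of $A_2$. In view of \eqref{nj}, for any $\epsilon>0$ we can therefore fix $A_2$ so that $F(r_0,t_0)\le\epsilon$ for all large $N$.

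Let $x_m:=m\lfloor r_0/3\rfloor e_1$ and $Q_m:=x_m+\{0,\dots,r_0-1\}^d$. Then $x_{m+1},x_{m+2}\in Q_m$, and for large $N$ the sets $Q_m^+$ and $Q_{m'}^+$ are disjoint when $|m-m'|\ge4$. Call $(m,n)$ \emph{bad} if $x_m$ is established at time $nt_0$, but the process restarted at that time and restricted to $Q_m^+$ has not established all of $Q_m$ at time $(n+1)t_0$. Given the history up to time $nt_0$, these events have probability at most $\epsilon$ and are $3$-dependent in $m$.

By the theorem of Liggett, Schonmann and Stacey \cite{LSS}, a $3$-dependent Bernoulli field with marginals at least $1-\epsilon$ dominates an independent field whose density tends to $1$ as $\epsilon\to0$. Apply this to the sites that are not bad, one row at a time. It shows that the pairs $(m,n)$ for which $x_m$ is established at time $nt_0$ dominate the cluster of the origin in oriented site percolation with steps $(1,1)$ and $(2,1)$. For small $\epsilon$ this cluster is infinite with positive probability \cite{Du}.

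Along an infinite oriented path of sites that are not bad we have $m\ge n$, and $Q_m^+$ contains a mutant throughout $[nt_0,(n+1)t_0]$. By \eqref{t0} and \eqref{vN}, the event
\[
E:=\Big\{\liminf_{t\to\infty}\rho(t)/t\ge c\,v_N\Big\}
\]
thus has positive probability, for a constant $c>0$ independent of $N$.

A single mutant fills its site with positive probability, and $E$ is not affected by shifts in space or time. Hence there is $c_N>0$ such that the conditional probability of $E$, given the history up to time $t$, is at least $c_N$ whenever $\eta_t\not\equiv0$. By L\'evy's zero-one law, $E$ holds almost surely on survival.

\subsection{The upper bound}

Here we consider all paths, open or not. The next lemma is a version of the improvement step \eqref{key} with no logarithmic loss.

\begin{lemma}\label{cone}
There are $\epsilon_0,C>0$, depending only on $d$, $\alpha$ and $C_J$, with the following property. Let $R:[0,\infty)\to[0,\infty)$ be continuous and superadditive, and positive for $t>0$. Set
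\[
g(t,s):=R(t)-R(s)-R(t-s).
\]
Let $\gamma$ be a nondecreasing function with $\gamma(t)\ge\min(e^t,N|B_{R(t)}|)$, and assume that
\begin{equation}\label{criterion}
\int_0^t\frac{\gamma(s)\,\gamma(t-s)}{(1+g(t,s))^\alpha}\,ds\le\epsilon_0\,\gamma(t)\quad\text{for all } t>0 .
\end{equation}
Then, for every individual $a$ and every $t>0$, the probability that some path starting from $a$ at time $0$ is farther than $2R(t)$ from $\bar a$ at time $t$ is at most $C\,t\,\gamma(t)R(t)^{-\alpha}$.
\end{lemma}

\begin{proof}
A \emph{chain} of duration $t$ with $n$ jumps consists of times $0=s_0<\dots<s_{n+1}=t$ and individuals $a_0,b_0,\dots,a_n,b_n$ such that, for $0\le j<k\le n$ in the second condition and $0\le k\le n$ in the first,
\begin{equation}\label{chain}
|\bar b_k-\bar a_k|\le R(s_{k+1}-s_k),\qquad |\bar b_k-\bar a_j|\ge R(s_{k+1}-s_j).
\end{equation}
Its jump lengths are $l_k:=|\bar a_k-\bar b_{k-1}|$. The chain is \emph{realized} if there is an arrow from $b_{k-1}$ to $a_k$ at time $s_k$ for $1\le k\le n$, and a path from $a_k$ to $b_k$ during $(s_k,s_{k+1})$ for $0\le k\le n$. Let $M_n(t)$ be the expected number of realized chains with given $a_0$; it does not depend on $a_0$. By \eqref{yule}, $M_0(t)\le\gamma(t)$.

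\smallskip
\emph{Step 1: every path contains a realized chain.} Almost surely there is no arrow at time $0$ or $t$. Let $\pi$ be a path on $[0,t]$ and set $a_0:=\pi(0)$. Given $a_k=\pi(s_k)$, say that $\pi$ is in the $k$-th cone at time $s\ge s_k$ if $|\bar\pi(s)-\bar a_k|\le R(s-s_k)$. If this holds at time $t$, stop with $n=k$ and $b_n=\pi(t)$. Otherwise let $s_{k+1}$ be the supremum of the times at which $\pi$ is in the $k$-th cone.

Since $R$ is nondecreasing, $\pi$ can leave a cone only by jumping. So $s_{k+1}>s_k$ is a jump time, and we set $b_k:=\pi(s_{k+1}-)$ and $a_{k+1}:=\pi(s_{k+1})$. The procedure ends because $\pi$ has finitely many jumps. The path never returns to an earlier cone and $R$ is continuous, which gives \eqref{chain}.

\smallskip
\emph{Step 2: the number of chains.} We prove by induction that
\begin{equation}\label{Mn}
M_n(t)\le2^{-n}(n+1)^{-2\alpha-2}\,\gamma(t).
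\end{equation}
Consider a chain with $n\ge1$ jumps. By \eqref{chain} and superadditivity, for every $1\le k\le n$,
\[
R(t)\le|\bar b_n-\bar a_0|\le R(s_k)+R(t-s_k)+\sum_{j=1}^nl_j .
\]
Put $k^*:=\min(k,n+1-k)$. Since $\sum_{k=1}^n(2k^*)^{-2}<1$, there is an index $k$ with
\[
l_k\ge(2k^*)^{-2}\sum_jl_j\ge(2k^*)^{-2}g(t,s_k).
\]
Cutting at this jump leaves a chain of duration $s_k$ with $k-1$ jumps and a chain of duration $t-s_k$ with $n-k$ jumps. The Mecke formula and the tail bound for $J$ give
\[
M_n(t)\le C\sum_{k=1}^n(k^*)^{2\alpha}\int_0^t\frac{M_{k-1}(s)\,M_{n-k}(t-s)}{(1+g(t,s))^\alpha}\,ds .
\]
By the inductive hypothesis and \eqref{criterion},
\[
M_n(t)\le C\epsilon_0\,2^{1-n}\gamma(t)\sum_{k=1}^n\frac{(k^*)^{2\alpha}}{(k(n+1-k))^{2\alpha+2}}
\le C\epsilon_0\,2^{1-n}\gamma(t)\Big(\frac2{n+1}\Big)^{2\alpha+2}\sum_{k=1}^n(k^*)^{-2}.
\]
The last sum is less than $4$. Hence \eqref{Mn} follows if $\epsilon_0$ is small enough.

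\smallskip
\emph{Step 3: conclusion.} If a path ends farther than $2R(t)$ from its starting site, its chain has $\sum_jl_j>R(t)$. Thus $l_k\ge R(t)/(2k^2)$ for some $k$. The part of the chain before this jump is a realized chain with $k-1$ jumps. By \eqref{Mn}, the probability in question is at most
\[
C\sum_{k\ge1}\Big(\frac{2k^2}{R(t)}\Big)^\alpha\int_0^tM_{k-1}(s)\,ds\le C\,t\,\gamma(t)R(t)^{-\alpha}.\qedhere
\]
\end{proof}

We now construct $R$ and $\gamma$. Let $A\ge1$ be a constant to be chosen, and set
\[
L_0:=\frac p4\log N,\qquad T:=L_0\Big(\frac{p\sigma}8\log N\Big)^{1/\sigma},\qquad V:=\frac{A(NT)^p}T,\qquad \nu:=\frac{\alpha-d-1}{2\alpha}.
\]
Then $V$ is of order $Av_N$. With $\log^+:=\max(\log,0)$, let
\[
W(z):=\frac2\sigma z^\sigma-\log^+z+\min(z,1)^\nu\qquad(z>0).
\]
This function is continuous and positive, and $zW'(z)\ge\nu\min(z,1)^\nu$ for $z\neq1$. Define
\[
v(t):=\begin{cases}v(L_0)\,t/L_0&\text{if } t<L_0,\\ Ve^{-W(T/t)}&\text{if } t\ge L_0,\end{cases}
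\qquad R(t):=t\,v(t),\qquad
\gamma(t):=\begin{cases}e^t&\text{if } t\le\log N,\\ 3^dNR(t)^d&\text{if } t>\log N .\end{cases}
\]
Since $v$ is increasing, $R$ is superadditive. The choice of $T$ gives $W(T/L_0)\le\frac p4\log N+1$, so for large $N$
\begin{equation}\label{vlow}
v(t)\ge N^{p/2}\min(1,t/L_0).
\end{equation}
In particular $R(t)\ge1$ for $t\ge L_0$. Hence $\gamma$ is as required in Lemma \ref{cone}, and
\begin{equation}\label{gammaup}
\gamma(t)\le3^dNR(t)^d\quad\text{for all } t\ge L_0 .
\end{equation}
We also have $t\,v'(t)/v(t)\ge\nu\min(1,T/t)^\nu$ for almost every $t$. Integrating over $[s,2s]$ gives $1-v(s)/v(2s)\ge c\min(1,T/s)^\nu$. It follows that
\begin{equation}\label{glow}
g(t,s)\ge s\,\big(v(t)-v(s)\big)\ge c\,s\,v(t)\min(1,T/s)^\nu\quad\text{for } 0<s\le t/2 .
\end{equation}

\begin{lemma}\label{verify}
If $A$ is a large enough constant, then \eqref{criterion} holds for all large $N$.
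\end{lemma}

\begin{proof}
By symmetry it is enough to integrate over $0<s\le t/2$. We will use that $\int_0^\infty(1+c\,s\,v(t))^{-\alpha}ds\le C/v(t)$, which holds because $\alpha>1$.

If $t\le\log N$, then $\gamma(s)\gamma(t-s)=\gamma(t)$ and $s\le T$. By \eqref{glow}, the integral is at most $\gamma(t)\min(t,C/v(t))$. By \eqref{vlow}, the minimum tends to zero uniformly in $t$.

Let $t>\log N$, so that $L_0<t/2$. For $s\le L_0$ we have $\gamma(s)\le N^{p/4}$ and $\gamma(t-s)\le\gamma(t)$. By \eqref{vlow} and \eqref{glow}, this range contributes at most $CN^{-p/4}\gamma(t)$.

For $L_0\le s\le t/2$, the bounds \eqref{gammaup} and \eqref{glow} show that the integrand, divided by $\gamma(t)$, is at most
\begin{equation}\label{integrand}
CNV^{d-\alpha}s^{d-\alpha}\max(1,s/T)^{\nu\alpha}\,e^{X},
\end{equation}
where
\[
X:=(d+\alpha)W\Big(\frac Tt\Big)-d\,W\Big(\frac Ts\Big)-d\,W\Big(\frac T{t-s}\Big).
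\]
We claim that
\begin{equation}\label{X}
X\le C-(\alpha-d)\log^+(T/s).
\end{equation}
The third term of $W$ contributes at most $d+\alpha$ to $X$. The second contributes at most
\[
X_2:=2d\log^+(T/s)-(d+\alpha)\log^+(T/t).
\]
By \eqref{sigma}, the first contributes
\[
X_1:=\frac{2d}\sigma\,T^\sigma\big(2(t/2)^{-\sigma}-s^{-\sigma}-(t-s)^{-\sigma}\big),
\]
which is nonpositive by convexity.

If $s\ge t/4$, then $\log^+(T/t)\ge\log^+(T/s)-\log4$, and \eqref{X} follows. If $s<t/4$, write $X_1=-\frac{2d}\sigma(T/s)^\sigma\psi(s/t)$, where
\[
\psi(y):=1+y^\sigma(1-y)^{-\sigma}-2(2y)^\sigma .
\]
The function $\psi$ is continuous on $[0,1/4]$. It equals $1$ at $0$ and is positive elsewhere by strict convexity. Therefore $X_1+X_2\le2d\log^+(T/s)-c(T/s)^\sigma$, which again gives \eqref{X}.

By \eqref{X}, the expression \eqref{integrand} is at most $CN(VT)^{d-\alpha}\max(1,s/T)^{d-\alpha+\nu\alpha}$. The last exponent is less than $-1$. The integral over $s$ is thus at most
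\[
CNT(VT)^{d-\alpha}=CA^{d-\alpha},
\]
where $C$ does not depend on $A$. Taking first $A$ and then $N$ large proves the lemma.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm2}]
Fix $A$ as in Lemma \ref{verify}, and let $N$ be large. For $t\ge T$ we have $e^{-W(1)}Vt\le R(t)\le Vt$. Apply Lemma \ref{cone} to each of the $N$ initial mutants. Any path can be extended in time by standing still, so
\[
\PP\Big(\sup_{s\le t}\rho(s)>2Vt\Big)\le CN^2V^{d-\alpha}\,t^{d+1-\alpha}.
\]
This is summable along $t=2^n$. By the Borel--Cantelli lemma, $\limsup_{t\to\infty}\rho(t)/t\le4V\le Cv_N$ almost surely. The lower bound was proved in Section 6.1.
\end{proof}

\appendix
\section{Proof of Lemma \ref{local}}

Choose $\epsilon\in(0,1/2)$ so that
\[
(1-2\epsilon)(1-\epsilon)-(1+\epsilon)(1-\lambda)\ge\lambda_0 .
\]
The matrix $(J(x-y))_{x,y\in B_\ell}$ is symmetric and has positive entries. Its top eigenvalue is at least $|B_\ell|^{-1}\sum_{x,y\in B_\ell}J(x-y)$, which tends to $1$ as $\ell\to\infty$. Fix $\ell$ for which this eigenvalue exceeds $1-\epsilon$. Let $\phi$ be the positive eigenvector with maximum $1$, extended by zero outside $B_\ell$. Then $J*\phi\ge(1-\epsilon)\phi$ on $\ZZ^d$. Put $\phi_*:=\min_{B_\ell}\phi$.

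For $\Gamma\subset Q$, let
\[
\Phi:=\sum_{x\in\Gamma}\phi(\cdot-x),\qquad Z_\Gamma:=\sum_{x\in\Gamma}Z_x=\sum_y\Phi(y)\eta(y).
\]
We have $0\le\Phi\le|B_\ell|$ and $J*\Phi\ge(1-\epsilon)\Phi$. If $Z_x<2\delta N$ for all $x\in\Gamma$, then $u^N\le2\delta/\phi_*$ on the support of $\Phi$. We can therefore fix $\delta\le\phi_*/4$ and $\beta_0\le1$, independent of $\Gamma$ and $N$, so small that in this case, for $0<\beta\le\beta_0$,
\[
(1-u^N)(1-e^{-\beta\Phi})\ge(1-\epsilon)\beta\Phi\qquad\text{and}\qquad e^{\beta\Phi}-1\le(1+\epsilon)\beta\Phi .
\]
The death rate at $y$ is at most $(1-\lambda)\eta(y)$. The generator $\mathcal L$ of the restricted process thus satisfies
\[
e^{\beta Z_\Gamma}\mathcal Le^{-\beta Z_\Gamma}\le-\beta(1-\epsilon)\sum_y\Phi(y)(J*\eta)(y)+\beta(1+\epsilon)(1-\lambda)Z_\Gamma .
\]
The sum over $y$ is at least $(1-\epsilon)Z_\Gamma$, since $J$ is even. It is also at least $\phi_*\sum_{x\in\Gamma}(J*\eta)(x)$. Writing $1-\epsilon=(1-2\epsilon)+\epsilon$, we conclude that
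\begin{equation}\label{drift}
\mathcal Le^{-\beta Z_\Gamma}\le-\beta\Big(\lambda_0Z_\Gamma+\epsilon\phi_*\sum_{x\in\Gamma}(J*\eta)(x)\Big)e^{-\beta Z_\Gamma}
\quad\text{if }\max_{x\in\Gamma}Z_x<2\delta N .
\end{equation}

\emph{Proof of (i).} Take $\Gamma=\{x\}$ and $\beta=\beta_0$. When $Z_x<2\delta N$, the left side of \eqref{drift} is nonpositive. Otherwise it is at most $CNe^{-2\beta_0\delta N}$. Stopping at time $N$, or earlier when $Z_x$ falls below $z/2$, gives
\[
e^{-\beta_0z/2}\,\PP\Big(\inf_{t\le N}Z_x(t)<z/2\Big)\le e^{-\beta_0z}+CN^2e^{-2\beta_0\delta N}.
\]
This proves (i) for both values of $z$.

\smallskip
\emph{Proof of (ii).} By \eqref{drift} with $\Gamma=Q$ and $\beta=\beta_0/2$, the process
\[
\exp\Big(-\frac{\beta_0}2Z_Q(s)+\frac{\beta_0\epsilon\phi_*}2\int_0^s\sum_{x\in Q}(J*\eta_{s'})(x)\,ds'\Big),
\]
stopped at $H$, is a supermartingale with initial value at most $1$. Hence
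\begin{equation}\label{phase1}
\EE\big[e^{-\beta_0Z_Q(h)/2};\ G,\ H>h\big]\le e^{-cn}.
\end{equation}

Now condition on the history $\mathcal F_h$ up to time $h$, and suppose that $H>h$. Let $\Gamma:=\{x\in Q:Z_x(h)>0\}$, so that
\[
Z_\Gamma(h)=Z_Q(h)\ge\phi_*|\Gamma| .
\]
By \eqref{drift}, the process $\exp(-\beta_0e^{-\lambda_0s}Z_\Gamma(h+s))$, stopped when $h+s=H$, is a supermartingale. On the event $H>h+t$ we have $Z_\Gamma(h+t)\le2\delta N|\Gamma|$. Therefore
\[
\PP(H>h+t\mid\mathcal F_h)\le\exp\big(2\delta\beta_0|\Gamma|Ne^{-\lambda_0t}-\beta_0Z_Q(h)\big).
\]
Since $2\delta\beta_0|\Gamma|\le|Q|$, this and \eqref{phase1} give the first bound in (ii). For $t=L$, the first term in the exponent equals $2\delta\beta_0|\Gamma|$, which is at most $\beta_0Z_Q(h)/2$. Then \eqref{phase1} gives the second bound. \qed

\begin{thebibliography}{99}

\bibitem{BG} J. B\'erard and J.-B. Gou\'er\'e, \emph{Brunet--Derrida behavior of branching-selection particle systems on the line}, Comm. Math. Phys. 298 (2010), 323--342.

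\bibitem{BM} J. B\'erard and P. Maillard, \emph{The limiting process of $N$-particle branching random walk with polynomial tails}, Electron. J. Probab. 19 (2014).

\bibitem{BDKT} V. Bezborodov, L. Di Persio, T. Krueger and P. Tkachov, \emph{Spatial growth processes with long range dispersion: microscopics, mesoscopics and discrepancy in spread rate}, Ann. Appl. Probab. 30 (2020), 1091--1129.

\bibitem{Bi} M. Biskup, \emph{On the scaling of the chemical distance in long-range percolation models}, Ann. Probab. 32 (2004), 2938--2977.

\bibitem{BK} M. Biskup and A. Krieger, \emph{Arithmetic oscillations of the chemical distance in long-range percolation on $\ZZ^d$}, Ann. Appl. Probab. 34 (2024).

\bibitem{BH} D. Brockmann and L. Hufnagel, \emph{Front propagation in reaction-superdiffusion dynamics: taming L\'evy flights with fluctuations}, Phys. Rev. Lett. 98 (2007), 178301.

\bibitem{BD} \'E. Brunet and B. Derrida, \emph{Shift in the velocity of a front due to a cutoff}, Phys. Rev. E 56 (1997), 2597--2604.

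\bibitem{CR} X. Cabr\'e and J.-M. Roquejoffre, \emph{The influence of fractional diffusion in Fisher-KPP equations}, Comm. Math. Phys. 320 (2013), 679--722.

\bibitem{CD} S. Chatterjee and P. S. Dey, \emph{Multiple phase transitions in long-range first-passage percolation on square lattices}, Comm. Pure Appl. Math. 69 (2016), 203--256.

\bibitem{Du} R. Durrett, \emph{Oriented percolation in two dimensions}, Ann. Probab. 12 (1984), 999--1040.

\bibitem{Ga} J. Garnier, \emph{Accelerating solutions in integro-differential equations}, SIAM J. Math. Anal. 43 (2011), 1955--1974.

\bibitem{HF} O. Hallatschek and D. S. Fisher, \emph{Acceleration of evolutionary spread by long-range dispersal}, Proc. Natl. Acad. Sci. USA 111 (2014), E4911--E4919.

\bibitem{Hu} Y. Hu, \emph{Sharp propagation and the local-to-nonlocal transition for fractional Fisher-KPP equations on integer lattices}, arXiv:2609.05124 (2026).

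\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2018.

\bibitem{LSS} T. M. Liggett, R. H. Schonmann and A. M. Stacey, \emph{Domination by product measures}, Ann. Probab. 25 (1997), 71--95.

\bibitem{MM} S. M\'el\'eard and S. Mirrahimi, \emph{Singular limits for reaction-diffusion equations with fractional Laplacian and local or nonlocal nonlinearity}, Comm. Partial Differential Equations 40 (2015), 957--993.

\bibitem{Mo} D. Mollison, \emph{The rate of spatial propagation of simple epidemics}, Proc. Sixth Berkeley Symp. Math. Statist. Probab., Vol. 3 (1972), 579--614.

\bibitem{MMQ} C. Mueller, L. Mytnik and J. Quastel, \emph{Effect of noise on front propagation in reaction-diffusion equations of KPP type}, Invent. Math. 184 (2011), 405--453.

\bibitem{ST} P. E. Souganidis and A. Tarfulea, \emph{Front propagation for nonlocal KPP reaction-diffusion equations in periodic media}, arXiv preprint (2017); published as \emph{Front propagation for integro-differential KPP reaction-diffusion equations in periodic media}, NoDEA Nonlinear Differential Equations Appl. 26 (2019).

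\bibitem{Tr} P. Trapman, \emph{The growth of the infinite long-range percolation cluster}, Ann. Probab. 38 (2010), 1583--1608.

\end{thebibliography}

\end{document}
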